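\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\CB}{\mathbf C}
\newcommand{\AC}{\mathcal A}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

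\begin{document}

\title{Character Bounds without Character Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guralnick, Larsen, and Tiep proved bounds of the form $|\chi(g)|\le\chi(1)^\eps$
for the irreducible characters of a finite classical group $G$, at elements whose
centralizer has order at most $|G|^\delta$. We give a short elementary proof of
their theorem which treats all types, all characteristics, and the spin groups at
once. It yields $\delta=\eps^2/10^6$, which is optimal up to the constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If $\chi$ is an irreducible character of a finite group $G$ and $g\in G$, the
orthogonality relations give the \emph{centralizer bound}
$|\chi(g)|\le|\CB_G(g)|^{1/2}$. This is a small power of $\chi(1)$ when the
centralizer is small and the degree is large, but it is useless for characters of
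low degree. For symmetric groups, Larsen and Shalev \cite{LaS} found bounds of the
form $\chi(1)^\eps$ which hold in all degrees.

For groups of Lie type, Gluck \cite{Gl} bounded character ratios away from $1$,
and Bezrukavnikov, Liebeck, Shalev, and Tiep \cite{BLST} obtained exponential bounds
for elements whose centralizer lies in a suitable Levi subgroup. Guralnick, Larsen,
and Tiep \cite{GLT1,GLT2} then showed that in classical groups the exponent can be
made arbitrarily small, provided that $\log|\CB_G(g)|/\log|G|$ is small enough.
Their theorem is an input to the uniform bound of Larsen and Tiep \cite{LT}.

The only earlier proof known to us is the original one. It rests on the theory of
character levels for linear and unitary groups, which uses Lusztig's
parametrization of characters. Symplectic and orthogonal groups are reached through
a series of estimates for restrictions to subgroups, and spin groups through
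Deligne--Lusztig theory. Some of the restriction estimates can be bypassed by
combining the degree bounds of \cite[Theorem 1.5]{GLT2} with orbit counts, as is
done for another purpose in \cite[\S4]{LST}. Those degree bounds, however, are proved
family by family from detailed information on Weil and other small representations.

The proof given here uses none of these results. Its idea is that the endomorphism
algebra of a small irreducible representation is spanned by group elements $x$ for
which $x-1$ has small rank on the natural module. Hence $\chi\bar\chi$ is contained
in a small permutation character, and the moments of $|\chi|$ can be bounded by
counting orbits. Apart from basic character theory, we need only Witt's lemma and
textbook facts about classical groups.

We work with the class of groups in \cite[Definitions 1.1 and 1.2]{GLT2}.

\begin{definition}\label{classical}
Write $G^{(\infty)}$ for the last term of the derived series of a finite group $G$.
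\begin{enumerate}[\rm(i)]
\item $G$ is a \emph{classical group} if, for some prime power $q$ and some
$n\ge2$, we have $[G:G^{(\infty)}]\le q^4$ and $G^{(\infty)}$ is the quotient by a
central subgroup of one of $\SL_n(q)$, $\SU_n(q)$, $\Sp_{2n}(q)$,
$\Omega_{2n+1}(q)$ ($q$ odd), $\Omega^+_{2n}(q)$, $\Omega^-_{2n+2}(q)$.
\item The \emph{spin groups} are $\Spin_{2n+1}(q)$ for $n\ge3$ and
$\Spin^\pm_{2n}(q)$ for $n\ge4$.
\end{enumerate}
\end{definition}

Our main result is \cite[Theorem 1.3]{GLT2}, with an explicit $\delta$.

\begin{theorem}\label{main}
Let $\eps>0$ and $\delta:=\eps^2/10^6$. Let $G$ be a classical group or a spin group,
and let $g\in G$ satisfy $|\CB_G(g)|\le|G|^\delta$. Then
$$|\chi(g)|\le\chi(1)^\eps$$
for every $\chi\in\Irr(G)$ other than the non-linear characters of $G/G^{(\infty)}$.
\end{theorem}

There are no exceptions when $G/G^{(\infty)}$ is abelian, and in particular when $G$
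is quasisimple. The exception is not stated in the 2019 text of \cite{GLT2}, but it
is necessary (Example \ref{exception}). It is also implicit in the proof given there,
which takes every non-linear character to have degree greater than $q^{n/3}$.
The quadratic dependence of $\delta$ on $\eps$ cannot be improved
(Example \ref{sharp}). We make no attempt to match the numerical constants
obtained for $\eps>4/5$ in \cite[Theorem 1.4]{GLT2}.

Theorem \ref{main} is deduced from the following statement.

\begin{theorem}\label{span}
Let $S$ be a special linear, special unitary, symplectic, orthogonal ($\Omega$), or
spin group as in \S\ref{prelim}, with natural module $V=\FF_r^N$, where $N\ge40$.
Let $\rho:S\to\GL(M)$ be a nontrivial irreducible complex representation. Then there
is an integer $s\ge1$ such that
\begin{enumerate}[\rm(i)]
\item $\dim M\ge r^{sN/5}$, and
\item $\End(M)$ is spanned by the operators $\rho(x)$ with $x\in S$ and
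$\rank(x-1_V)\le18s$.
\end{enumerate}
\end{theorem}

Several ingredients come from earlier work. Amplifying $\chi(g)$ by passing to
$\chi^m$, and counting orbits on tuples of vectors, are both taken from
\cite{GLT1,GLT2}. Lifshitz and Marmor \cite{LM} bound characters of symmetric
groups through their moments. The integer $s$ is a version of Howe's rank
\cite{H}; see also \cite{Li,Sc} and, for finite fields, \cite{GH}. Bounding rank in
terms of degree by the length of an orbit is standard, cf.\
\cite[Proposition 5.7]{GLT2}. The use of an eigenspace of maximal rank also belongs
to Howe's theory, where such spaces are analyzed with Heisenberg groups and Weil
representations. The result closest to Theorem \ref{span} that we know is
\cite[Proposition 11.1]{GH}, which bounds the tensor rank of a representation of
$\GL_n(q)$ of low $U$-rank by twice its $U$-rank. What we add is the formulation
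in terms of $\End(M)$, which allows a short argument about a normal subgroup to replace
that analysis for all the groups simultaneously.

\section{Preliminaries}\label{prelim}

Let $q$ be a power of a prime $p$. Let $V=\FF_r^N$ carry the zero form, or a
non-degenerate Hermitian, symplectic, or quadratic form. Here $r=q^2$ in the
Hermitian case and $r=q$ otherwise, and a quadratic form is called non-degenerate
if its bilinear form is. Let $I(V)$ be the isometry group, and let $\Omega(V)$
denote $\SL(V)$, $\SU(V)$, $\Sp(V)$, or the usual group $\Omega(V)$, respectively.

Throughout, $S$ is $\Omega(V)$ or, for a quadratic form with $q$ odd, possibly
$\Spin(V)$. It acts on $V$ through a surjection $\pi:S\to\Omega(V)$ whose kernel is
central, of order at most $2$, and of order prime to $p$. For even $q$ we have
$\Spin_{2n+1}(q)\cong\Sp_{2n}(q)$ and $\Spin^\pm_{2n}(q)\cong\Omega^\pm_{2n}(q)$, so
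every spin group is covered.

For the rest of this section we assume $N\ge7$, so that $S$ is quasisimple. We use
the following standard facts; see \cite[Chapter 2]{KL}.
\begin{enumerate}[\rm(F1)]
\item (Witt's lemma.) Any isometry between two subspaces of $V$ extends to an
element of $I(V)$.
\item $I(V)/\Omega(V)$ is abelian of order at most $r^2$, and $V$ has a totally
singular subspace of dimension at least $N/2-1$.
\item Let $V=V_0\oplus V_1$ be an orthogonal decomposition with $\dim V_1\ge7$, and
let $I(V_1)$ act trivially on $V_0$. Then $I(V_1)\cap\Omega(V)=\Omega(V_1)$.
Moreover, $I(V_1)=I(\Pi)\Omega(V_1)$ for a $2$-dimensional orthogonal summand $\Pi$
of $V_1$ (a hyperbolic plane, if the form is nonzero).
\end{enumerate}
For real $k\ge0$, set
$$B_k:=\{x\in S\mid\rank(x-1_V)\le k\}.$$
The function $\rank(x-1_V)$ is conjugation invariant and subadditive on $\GL(V)$.
So $B_k$ is a normal subset of $S$, and $B_kB_l\subseteq B_{k+l}$.

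\begin{lemma}\label{factor}
Let $V=V_0\oplus V_1$ be as in {\rm(F3)}, $d:=\dim V_0$, and
$H:=\pi^{-1}(\Omega(V_1))$. Then $S=B_{3d+2}H$.
\end{lemma}

\begin{proof}
We may assume $S=\Omega(V)$. Given $x\in S$, let $D$ be $(V_0+xV_0)^\perp$ if the
form is non-degenerate, and any complement to $V_0+xV_0$ if the form is zero. In
both cases $D$ has codimension at most $2d$, is orthogonal to $V_0$ and to $xV_0$,
and meets each of them trivially. By (F1), some $y_1\in I(V)$ agrees with $x$ on
$V_0$ and is trivial on $D$.

Now $z:=y_1^{-1}x$ fixes $V_0$ pointwise. Let $z_1\in I(V_1)$ be the map that it
induces on $V/V_0\cong V_1$. Then $y_2:=zz_1^{-1}$ is trivial on $V/V_0$. By (F3),
$z_1=y_3h$ with $y_3\in I(\Pi)$ and $h\in H$. The maps $y_i-1_V$ have ranks at most
$2d$, $d$, and $2$, so $xh^{-1}=y_1y_2y_3\in B_{3d+2}$.
\end{proof}

\begin{lemma}\label{orbits}
Let $k\ge1$ and let $m$ be a positive integer. Then $S$, acting by simultaneous
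conjugation, has at most $r^{12k^2m^2}$ orbits on the set of $m$-tuples of elements
of $B_k$.
\end{lemma}

\begin{proof}
We may assume that $k$ is an integer. Put $j:=2km$. By (F1), the $I(V)$-orbit of a
linear map $\FF_r^j\to V$ is determined by its kernel and by the pullback of the
form. There are at most $r^{j^2}$ possibilities for each. So by (F2), $S$ has at
most $r^{2j^2+2}$ orbits on $V^j$. Every $x\in S$ fixes equally many vectors in $V$
and in $V^*$, so by the orbit-counting lemma, $S$ has the same number of orbits on
$(V\times V^*)^{km}$ as on $V^j$.

The image of the equivariant map
$$(V\times V^*)^k\to\End(V),\qquad
(v_i,\varphi_i)_{i}\mapsto1_V+\sum_iv_i\otimes\varphi_i,$$
contains $\pi(B_k)$. Hence $S$ has at most $r^{2j^2+2}$ orbits on $m$-tuples from
$\pi(B_k)$. Each such tuple has at most $2^m$ lifts to $S$, and
$2^mr^{2j^2+2}\le r^{3j^2}$.
\end{proof}

\section{Spanning sets for endomorphism algebras}

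For $T\subseteq S$, let $\AC(T)\subseteq\End(M)$ denote the linear span of
$\rho(T)$. By Burnside's theorem, $\AC(S)=\End(M)$.

\begin{proof}[Proof of Theorem \ref{span}]
(a) \emph{The integer $s$.} Put $b:=\lceil N/5\rceil$, so that $2b+1\le N/2-1$. By
(F2) we can choose a totally singular subspace $W$ with basis
$e_1,\ldots,e_{b+1},e'_1,\ldots,e'_b$. Write $V=(W\oplus W^*)\perp V'$, where $W^*$
is totally singular with dual basis $f_1,\ldots,f_{b+1},f'_1,\ldots,f'_b$. If the form
is zero, then $W^*$ and the vectors $f_i,f'_j$ are to be omitted, here and below.

Let $\SL(W)$ act dually on $W^*$ and trivially on $V'$. Being perfect, it lies in
$\Omega(V)$. For each $(b+1)\times b$ matrix $X$ over $\FF_r$, it contains the element
$u(X)$ which fixes all $e_i$ and $f'_j$ and sends
\begin{equation}\label{uX}
e'_j\mapsto e'_j+\sum_iX_{ij}e_i,\qquad f_i\mapsto f_i-\sum_j\bar X_{ij}f'_j.
\end{equation}
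(The bar denotes the $q$th power map.) Each $u(X)$ has a unique lift to $S$ of
$p$-power order, which we also call $u(X)$. By uniqueness, the lifts form a group
$U$ isomorphic to the additive group of matrices, and conjugation relations among
the $u(X)$ in $\Omega(V)$ remain valid in $S$.

Fix a nontrivial additive character $\psi$ of $\FF_r$. The irreducible characters of
$U$ are
$$\lambda_Y:u(X)\mapsto\psi\Bigl(\sum_{i,j}X_{ij}Y_{ij}\Bigr),$$
where $Y$ runs over the $(b+1)\times b$ matrices. Let $\Lambda$ be the set of $Y$
for which $\lambda_Y$ occurs in $M$, and let $s\le b$ be the largest rank of a member
of $\Lambda$. As $S$ is quasisimple and $\rho$ is nontrivial, $s\ge1$.

Conjugation by $\SL(\langle e_1,\ldots,e_{b+1}\rangle)$ shows that $\Lambda$ is stable
under left multiplication by $\SL_{b+1}(r)$. This group is transitive on
$s$-tuples of linearly independent columns, so
$$\dim M\ge|\Lambda|\ge\prod_{i=0}^{s-1}(r^{b+1}-r^i)\ge r^{bs}\ge r^{sN/5}.$$
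This proves (i). In proving (ii) we may assume $18s<N$, since otherwise $B_{18s}=S$.
In particular, $s<b$. After renumbering the basis vectors, we may also assume that
some member of $\Lambda$ has an invertible upper left $s\times s$ block $Y_0$.

\smallskip
(b) \emph{Four subgroups.} Let $V_0$ be spanned by the $e_i,e'_i,f_i,f'_i$ with
$i\le s$, and let $V_1$ be spanned by $V'$ and the remaining basis vectors. Then
$V=V_0\perp V_1$, $\dim V_0\le4s$, and $\dim V_1>14s$. Let $E\subseteq V_0$ be spanned
by the $e_i,f'_i$ with $i\le s$. Define
\begin{align*}
H&:=\pi^{-1}(\Omega(V_1)),\\
Q&:=\{x\in S\mid(x-1_V)E=0,\ (x-1_V)V_1\subseteq E\},\\
A_1&:=\{u(X)\mid X_{ij}=0\text{ whenever }i>s\text{ and }j>s\},\\
A_0&:=\{u(X)\mid X_{ij}=0\text{ whenever }i>s\text{ or }j>s\}.
\end{align*}
Then $Q$ is a subgroup normalized by $H$. For $x\in Q$, the map $x-1_V$ has rank at
most $\dim E+\dim(V_0/E)\le 4s$. Together with \eqref{uX}, this gives
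\begin{equation}\label{chain}
A_0\le A_1\le Q\subseteq B_{4s}.
\end{equation}
Also, $A_0$ stabilizes $V_0$ and is trivial on $V_1$, so it commutes with $H$.

\smallskip
(c) \emph{A projection.} For $Y\in\Lambda$, let $P_Y\in\End(M)$ be the projection
onto the $\lambda_Y$-eigenspace of $U$. For any subgroup $A\le U$ we have
\begin{equation}\label{proj}
\sum_{Y'\in\Lambda,\ \lambda_{Y'}|_A=\lambda_Y|_A}P_{Y'}
=\frac1{|A|}\sum_{a\in A}\overline{\lambda_Y(a)}\rho(a)\in\AC(A).
\end{equation}
Let $\Lambda_0$ be the set of members of $\Lambda$ with upper left block $Y_0$, and put
$$P:=\sum_{Y\in\Lambda_0}P_Y\ne0.$$
By \eqref{proj}, $P\in\AC(A_0)$, so $P$ commutes with $\rho(H)$.

Every $Y\in\Lambda_0$ has rank at most $s$, and is therefore of the form
$$Y=\begin{pmatrix}Y_0&Y_1\\Y_2&Y_2Y_0^{-1}Y_1\end{pmatrix}.$$
Thus no other member of $\Lambda$ agrees with $Y$ in the first $s$ rows and the first
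$s$ columns. So \eqref{proj}, applied to $A_1$, shows that
$P_Y\in\AC(A_1)\subseteq\AC(Q)$. Consequently,
\begin{equation}\label{key}
\rho(u)P=\sum_{Y\in\Lambda_0}\lambda_Y(u)P_YP\in\AC(Q)P\qquad\text{for all }u\in U.
\end{equation}

\smallskip
(d) \emph{From $U$ to $H$.} Consider
$$K:=\{h\in H\mid\rho(h)P\in\AC(Q)P\}.$$
Conjugation by $\rho(H)$ fixes $P$ and stabilizes the algebra $\AC(Q)$. So $K$ is a
normal subset of $H$, and for $h,h'\in K$ we have
$$\rho(hh')P\in\rho(h)\AC(Q)P=\AC(Q)\rho(h)P\subseteq\AC(Q)P.$$
Since $K$ contains $\Ker(\pi)\le Q\cap H$, it is a normal subgroup of $H$.

Let $t=u(X)$, where the only nonzero entry of $X$ is in position $(s+1,s+1)$. Then
$t\in H$ by \eqref{uX} and (F3), and so $t\in K$ by \eqref{key}. Now $\pi(t)$ is a
nontrivial unipotent element, hence non-central, in the quasisimple group
$\Omega(V_1)$. It follows that $K=H$. As $P\in\AC(Q)$, we obtain from \eqref{chain}
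that
$$\rho(H)P\subseteq\AC(Q)\subseteq\AC(B_{4s}).$$

\smallskip
(e) \emph{From $H$ to $S$.} By Lemma \ref{factor}, $S=B_{14s}H$. Hence
$\rho(S)P\subseteq\AC(B_{18s})$. Since $B_{18s}$ is a normal subset,
$$\rho(x)P\rho(y)=\rho(y)^{-1}\bigl(\rho(yx)P\bigr)\rho(y)\in\AC(B_{18s})
\qquad\text{for all }x,y\in S.$$
These operators span a nonzero two-sided ideal of the simple algebra $\End(M)$.
Therefore $\AC(B_{18s})=\End(M)$.
\end{proof}

\section{Bounds on character values}

We write $[\cdot,\cdot]_G$ for the scalar product of class functions on $G$.

\begin{corollary}\label{moments}
Let $N\ge40$, let $1_S\ne\theta\in\Irr(S)$, and let $k\ge(90/N)\log_r\theta(1)$. Then
$k\ge18$, and for every positive integer $m$,
$$\frac1{|S|}\sum_{x\in S}|\theta(x)|^{2m}\le r^{12k^2m^2}.$$
\end{corollary}

\begin{proof}
Let $M$ afford $\theta$. In Theorem \ref{span} we have $18s\le k$ by (i). So by (ii),
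the conjugation module $\End(M)$, whose character is $\theta\bar\theta$, is a quotient
of the permutation module on $B_k$. Taking $m$th tensor powers, we see that
$[(\theta\bar\theta)^m,1_S]_S$ is at most the number of orbits of $S$ on $m$-tuples
from $B_k$. Now apply Lemma \ref{orbits}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $L:=G^{(\infty)}=S/Z$, with $S$ as in \S\ref{prelim} and $Z$ central. Then
$|G|\le q^{N^2+4}$. The assertion is trivial if $\chi$ is linear or $\eps\ge1$, so we
assume that $L\not\le\Ker(\chi)$ and $\eps<1$. By Clifford's theorem,
$\chi|_L=\theta_1+\cdots+\theta_l$, where the $\theta_i$ are nontrivial irreducible
characters of the same degree. As $\chi$ is a constituent of $\Ind_L^G(\theta_1)$, we
have $l\le[G:L]\le q^4$. We also regard the $\theta_i$ as characters of $S$.

\smallskip
(a) Suppose $N<40$. Then $\chi(1)\ge\theta_1(1)\ge q^{1/3}$. For $q\le8$, this holds
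because $L$ is perfect. For $q>8$, it holds because $S$ is generated by homomorphic
images of $\SL_2(q)$, whose nontrivial irreducible characters have degree at least
$(q-1)/2$. The centralizer bound now gives
$$|\chi(g)|\le|G|^{\delta/2}\le q^{800\delta}\le\chi(1)^{2400\delta}\le\chi(1)^\eps.$$

\smallskip
(b) Suppose $N\ge40$. Define $k>0$ and $c\ge0$ by
$$\chi(1)=r^{kN/90},\qquad|\CB_G(g)|=r^{c^2}.$$
Then $c^2\le\delta(N^2+4)$, so $c\le1.1N\sqrt\delta$. Corollary \ref{moments} applies
to each $\theta_i$ with this $k$; in particular, $k\ge18$. It bounds the
$L^{2m}$-norm of each $\theta_i$, for the uniform probability measure on $L$, by
$r^{6k^2m}$. By the triangle inequality, the norm of $\chi|_L$ is at most
$r^{6k^2m+4}$. Summing over the conjugacy class of $g$, we get
$$\frac{|\chi(g)|^{2m}}{|\CB_G(g)|}\le[\chi^m,\chi^m]_G\le[\chi^m,\chi^m]_L
\le\bigl(r^{6k^2m+4}\bigr)^{2m},$$
where the middle inequality holds because $\chi^m$ is a character. Thus, for all
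$m\ge1$,
$$|\chi(g)|\le r^{c^2/(2m)+6k^2m+4}.$$
If $c\ge k$, choose $m:=\lfloor c/k\rfloor$. Then $c/(2k)\le m\le c/k$, and the
exponent is at most $7kc+4\le8kc$. If $c<k$, the centralizer bound gives
$|\chi(g)|\le r^{c^2/2}\le r^{8kc}$. In either case,
$$|\chi(g)|\le r^{8kc}=\chi(1)^{720c/N}\le\chi(1)^{1000\sqrt\delta}=\chi(1)^\eps.
\qedhere$$
\end{proof}

We end with the two examples mentioned in the introduction.

\begin{example}\label{exception}
A non-linear irreducible character $\chi$ of $G/G^{(\infty)}$ satisfies
$\chi(g)=\chi(1)>1$ for all $g\in G^{(\infty)}$. For instance,
$G=\SL_n(2)\times\mathsf S_3$ with $n\ge3$ is a classical group in the sense of
Definition \ref{classical}, and it has such a character of degree $2$. If
$g\in\SL_n(2)$ is a Singer cycle, then $|\CB_G(g)|=6(2^n-1)=|G|^{o(1)}$ as
$n\to\infty$. So for $\eps<1$, no choice of $\delta$ removes the exception in
Theorem \ref{main}.
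\end{example}

\begin{example}\label{sharp}
Let $G=\SL_n(2)$, and let $\chi(x):=|\Ker(x-1)|-2$. This character is irreducible,
since $G$ is doubly transitive on nonzero vectors. Fix $0<\alpha<1$, put
$j:=\lfloor\alpha n\rfloor$, and let $g=\diag(I_j,h)$, where $h\in\GL_{n-j}(2)$ is a
Singer cycle. As $n\to\infty$,
$$|\CB_G(g)|=|\GL_j(2)|(2^{n-j}-1)=|G|^{\alpha^2+o(1)},\qquad
\chi(g)=2^j-2=\chi(1)^{\alpha+o(1)}.$$
Hence for $\eps<1$, Theorem \ref{main} fails for every $\delta>\eps^2$.
\end{example}

\end{document}
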